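# Global regularity and quasi-geostrophic dynamics of rapidly rotating compressible fluids in layers and periodic boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional compressible Navier–Stokes system with Coriolis force, with or without capillarity, in an infinite layer or in an arbitrary periodic box. We prove that ill-prepared data of any size generate global strong solutions, provided the Rossby number is small and the Mach number is at most comparable to it. This is a compressible counterpart of the theorem of Babin, Mahalov and Nicolaenko. No dispersion or non-resonance condition is used. The threshold depends on the data only through two norms, and it is uniform in the horizontal periods and in the capillarity.

We then describe these solutions. Their geostrophic part follows the corresponding quasi-geostrophic equation, in particular the higher order equation of De Anna and Fanelli, with an error of the order of the Rossby number for all times. This order is optimal. In the layer, the density relaxes at the rate $t^{-1/4}$, with the biharmonic heat kernel as asymptotic profile.

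**2020 Mathematics Subject Classification:** 35Q35 (primary); 35B25, 35B40, 35Q86, 76U05 (secondary).

**Keywords:** Navier–Stokes–Korteweg system; fast rotation; large data; resonances; quasi-geostrophic equation; long-time behaviour.

## 1. Introduction

This paper deals with the global regularity and the asymptotic dynamics of the three-dimensional system

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\[1ex]
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\dfrac1{\varepsilon^2}\nabla P(\rho)+\dfrac1\delta\, e_3\times\rho u=\operatorname{div}\mathbb S+\dfrac{\kappa}{\varepsilon^2}\,\rho\nabla\Delta\rho .
\end{cases}\tag{1.1}
$$

Here $\rho$ is the density, $u$ the velocity, and
$$\mathbb S=\mu_1(\rho)(\nabla u+\nabla u^T)+\mu_2(\rho)\operatorname{div}u\,\mathrm{Id}$$
the viscous stress. The parameters $\varepsilon$ and $\delta$ are the Mach and Rossby numbers, and $\kappa\ge0$ measures capillarity.

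### 1.1. The model and its quasi-geostrophic limit

Write $\rho=1+\varepsilon a$, $\theta=\varepsilon/\delta$ and $\mu=\mu_1(1)$. In a layer with slip walls, and for small $\varepsilon$ and $\delta$, one expects the flow to consist of fast waves and of a slow planar motion. The stream function $\Psi$ of the latter should solve

$$
\partial_t\Lambda\Psi+\nabla^\perp\Psi\cdot\nabla\Lambda\Psi+\mu\Delta^2\Psi=0,\qquad \Lambda:=-\Delta+\theta^2(\mathrm{Id}-\kappa\Delta)^{-1}.\tag{1.2}
$$

For $\theta=0$ this is the two-dimensional Navier–Stokes equation, and for $\kappa=0$ it is the viscous quasi-geostrophic equation. For $\theta=\kappa=1$, the substitution $\Psi=(\mathrm{Id}-\Delta)r$ gives

$$
\partial_t(\mathrm{Id}-\Delta+\Delta^2)r+\nabla^\perp(\mathrm{Id}-\Delta)r\cdot\nabla\Delta^2r+\mu\Delta^2(\mathrm{Id}-\Delta)r=0.\tag{1.3}
$$

Fanelli [11] derived (1.3) from (1.1), with $\mu_1=\mu\rho$ and $\mu_2=0$. De Anna and Fanelli [9] proved that (1.3) is globally well posed and that its solutions approach those of the linearised equation for large times.

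We ask whether the three-dimensional fluid itself has these properties, and whether (1.2) describes it for all times.

### 1.2. Earlier results, and content of the paper

The quasi-geostrophic limit has mostly been studied for weak solutions. Bresch and Desjardins [4] treated well-prepared planar data. Ill-prepared data in a layer were treated by Feireisl, Gallagher and Novotný [13], by the same authors with Gérard-Varet [12], and in [11]. These last three works rely on the escape of waves to infinity. They give convergence on bounded time intervals, without a rate.

For strong solutions, Hao, Hsiao and Li [19] considered small planar data. Global solutions for large data were obtained in the whole space $\mathbb R^3$ by Fujii and Watanabe [15] and, with weak capillarity, by Fujii and Zhang [16]; see also [21]. The proofs use Strichartz estimates and require $\varepsilon\le c_0\delta$, with $c_0$ depending on the data. In that setting there is no geostrophic flow of finite energy. Fujii, Li and Mu [14] added a planar part to the data in the inviscid case, and proved convergence on a short time interval at the rate $\delta^{1/q}$, $q>2$. In a periodic box without rotation, Danchin [7] constructed strong solutions at low Mach number for as long as the incompressible flow stays regular.

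For incompressible fluids, Babin, Mahalov and Nicolaenko [2] proved that fast rotation gives global regularity in every periodic box; see also [5]. Their key observation is that resonant triads are so few that the resonant non-linearity obeys two-dimensional estimates. Cheng and Sakellaris [6] extended this count to near resonances. Gallay and Roussier-Michon [17] treated the incompressible layer and its long-time behaviour.

To our knowledge, global regularity for large data was open for (1.1) both in the layer and in periodic boxes, even for $\kappa=0$. We prove it in Theorem 2.1. We then justify (1.2) uniformly in time (Theorem 2.3) and find the long-time profile in the layer (Theorem 6.1).

The proof of Theorem 2.1 combines three known tools: the restricted convolution estimate of [2], a normal form in the spirit of Schochet [23], and the cross terms of Matsumura and Nishida [22]. Three obstacles have to be overcome. Acoustic and inertial waves interact, with a dispersion relation that degenerates as $\theta\to0$. The system is quasilinear, and the density is not smoothed when $\kappa=0$. Finally, the damping of the density is only of fourth order at low frequencies, as already observed in [15, 16].

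We count near resonances by a new argument, which uses only the parity and the algebraic character of the dispersion relation and is therefore uniform in all parameters. We apply the normal form directly to the quasilinear $H^3$ energy, and only to triads with non-zero vertical frequencies, for which the weak damping plays no role. No limit system is needed.

The optimal rate in Theorem 2.3 comes from an identity that writes the flux of potential vorticity due to the waves as a time derivative, without small divisors. It is a quantitative form of the decoupling found in related models in [2, 10], and it is in the spirit of wave–mean flow theory [1].

### 1.3. Plan of the paper

Section 2 contains the assumptions and the first two theorems. Section 3 studies the resonances and the energy structure of (1.1). Global existence is proved in Section 4 and the quasi-geostrophic limit in Section 5. Section 6 deals with the long-time dynamics. The appendix lists the classical results that we use.

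## 2. Global well-posedness and convergence results

We work on $\Omega=\Omega_h\times\mathbb T$, where
$$\mathbb T=\mathbb R/2\pi\mathbb Z,\qquad \Omega_h=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z),$$
and $L_i=\infty$ stands for a factor $\mathbb R$. Any other depth reduces to this one by a change of units. The data are called *slip data* if $\rho_0$ and $u_{0,h}$ are even in $x_3$ and $u_{0,3}$ is odd. This symmetry is preserved by the flow, and it encodes complete slip conditions on the walls of $\Omega_h\times\,]0,\pi[$.

The functions $P,\mu_1,\mu_2$ are smooth, with
$$P'(1)=1,\qquad \mu:=\mu_1(1)>0,\qquad \nu:=2\mu_1(1)+\mu_2(1)>0.$$
We fix arbitrary positive numbers $\theta_0,\kappa_0,L_*$ and assume
$$0<\theta=\varepsilon/\delta\le\theta_0,\qquad 0\le\kappa\le\kappa_0,\qquad L_*\le L_1,L_2\le\infty.\tag{2.1}$$
A constant is *structural* if it depends only on $P,\mu_1,\mu_2,\theta_0,\kappa_0,L_*$. Unless otherwise stated, $C$ and $c$ are positive structural constants.

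We give $\mathbb T$ total mass one and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. The vertical mean of $f$ is $\bar f$, and $\tilde f=f-\bar f$, so that $\|\tilde f\|\le\|\partial_3f\|$. For planar fields, $v^\perp=(-v_2,v_1)$ and $\operatorname{rot}v=\partial_1v_2-\partial_2v_1$. Our unknown is
$$U=(b,u),\qquad b=m^{1/2}a,\qquad m=\mathrm{Id}-\kappa\Delta .$$

**Theorem 2.1.** *There are structural constants $C_0,A_0\ge1$ with the following property. Let $U_0\in H^3(\Omega)$, and set*
$$M=1+\|U_0\|,\qquad B=(1+\|U_0\|_{H^3})\,e^{C_0M^4}.$$
*If (2.1) holds and $\delta\le B^{-A_0}$, then (1.1) has a unique global solution with datum $U_0$ such that $U\in C(\mathbb R_+;H^3)$ and $u\in L^2_{\rm loc}(\mathbb R_+;H^4)$. It satisfies $|\rho-1|\le1/2$ and*
$$\sup_{t\ge0}\|U(t)\|_{H^3}^2+\int_0^\infty\big(\|\nabla u\|_{H^3}^2+\|\nabla^2b\|_{H^1}^2\big)\,dt\le CB^2 .$$

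**Remark 2.2.** The statement covers the scaling $\varepsilon=\delta$, $\kappa=1$ of [9, 11], the regimes of vanishing or zero capillarity, and the regime $\varepsilon\ll\delta$. The data need not be balanced or nearly planar. At bounded energy, their $H^3$ norm may grow like a small power of $1/\delta$. We do not treat $\varepsilon\gg\delta$ or no-slip walls.

We now turn to the limit. The geostrophic state with stream function $\varphi(x_h)$ is
$$\mathcal G\varphi=(\theta m^{-1/2}\varphi,\nabla^\perp\varphi,0),\qquad \|\mathcal G\varphi\|^2=\langle\Lambda\varphi,\varphi\rangle .$$
The orthogonal projection of $U$ on these states is $\mathcal G\psi$, where
$$\psi=\Lambda^{-1}(\theta\bar a-\operatorname{rot}\bar u_h).$$
The energy norm of (1.2) on a time interval $I$ is
$$|||\varphi|||_I^2=\sup_I\|\mathcal G\varphi\|^2+\int_I\|\Delta\varphi\|^2dt .$$

**Theorem 2.3.** *Let $U$ be given by Theorem 2.1. Assume either that $\Omega_h=\mathbb R^2$, or that $\Omega_h$ is a torus and $a_0$, $\rho_0u_0$ have mean zero. In the second case, $C$ may depend on the torus. Let $\Psi$ solve (1.2) with $\Psi(0)=\psi(0)$. Then*
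$$|||\psi-\Psi|||_{\mathbb R_+}\le CB^C\delta .\tag{2.2}$$
*For slip data one has in addition, for all $t\ge0$ and $0<\tau\le1$,*
$$\Big\|\frac1\tau\int_t^{t+\tau}(U-\mathcal G\Psi)\,dt'\Big\|\le CB^C\,\frac\delta\tau .\tag{2.3}$$

The time average in (2.3) cannot be removed, since the waves carry energy of order one. The order $\delta$ in (2.2) is optimal (Remark 5.3). Moreover, every finite energy solution of (1.3) is a limit, uniformly in time, of geostrophic parts of global strong solutions of (1.1) (Remark 5.4).

## 3. Structure of the system

Set $g(\rho)=P'(\rho)/\rho$ and $\mathcal L=\mu\Delta+(\nu-\mu)\nabla\operatorname{div}$. Define $V$ by $\rho^{-1}\operatorname{div}\mathbb S=\mathcal Lu+\varepsilon V$. Thus $V$ is a sum of terms $a\nabla^2u$ and $\nabla a\nabla u$, with coefficients that are smooth functions of $\rho$. System (1.1) reads
$$\partial_ta+\frac1\varepsilon\operatorname{div}u=R_a,\qquad \partial_tu+\frac1\delta e_3\times u+\frac1\varepsilon\nabla ma=\mathcal Lu+R_u,\tag{3.1}$$
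where $R=(R_a,R_u)$ is given by
$$R_a=-\operatorname{div}(au),\qquad R_u=-u\cdot\nabla u-\frac{g(\rho)-1}{\varepsilon}\nabla a+\varepsilon V .$$
Equivalently,
$$\partial_tU+\frac1\delta\mathcal AU=\mathcal R:=(m^{1/2}R_a,\ \mathcal Lu+R_u),\tag{3.2}$$
with the skew-adjoint operator
$$\mathcal AU=(\theta^{-1}m^{1/2}\operatorname{div}u,\ e_3\times u+\theta^{-1}m^{1/2}\nabla b).$$

Frequencies $\xi=(\xi_h,\xi_3)$ lie in $L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z\times\mathbb Z$. The $i$-th horizontal factor carries $L_i^{-1}$ times the counting measure, or is $\mathbb R$ with the Lebesgue measure if $L_i=\infty$. The vertical factor carries the counting measure. The Plancherel and convolution formulas then hold with absolute constants, and a horizontal disc of radius $k\ge1$ has measure at most $Ck^2$. In particular, the constants in the inhomogeneous Sobolev embeddings are structural.

### 3.1. Analysis of the resonances

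Let $p=(1+\kappa|\xi|^2)^{1/2}\xi$. The eigenvalues $i\lambda$ of the symbol $\mathcal A(\xi)$ satisfy
$$\lambda^4-(1+\theta^{-2}|p|^2)\lambda^2+\theta^{-2}p_3^2=0.$$
The four roots are $\pm f_+/\theta$ and $\pm f_-$, where
$$f_+=\tfrac12\big(|p+\theta e_3|+|p-\theta e_3|\big),\qquad f_-=p_3/f_+ .\tag{3.3}$$

We regard $f_\pm$ as functions of $\ell=|\xi_h|$ and $z=\xi_3\in\mathbb R$. For $\ell\ge1$ they are continuous and semi-algebraic in $(\theta,\kappa,\ell,z)$, up to and including $\theta=0$, and real analytic in $z$. The function $f_+$ is even in $z$ and $f_+\ge|z|$. The function $f_-$ is odd, bounded and not identically zero. Hence *neither is affine in $z$, and $(\partial_zf_\pm)^2$ is even*.

Consider the family of functions
$$\Phi(z)=\alpha f_\pm(\ell,z)+\beta f_\pm(\ell',z+s),\tag{3.4}$$
with independent signs, $\alpha^2+\beta^2=1$, $\ell,\ell',|s|\ge1$, $\theta\in[0,\theta_0]$ and $\kappa\in[0,\kappa_0]$.

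**Lemma 3.1.** *There are structural integers $K,n_0,N_0$ such that the following holds for $N\ge N_0$. If $\ell,\ell',|s|\le N$, and if $z_0,\dots,z_K\in[-N,N]$ have mutual distances at least one, then*
$$\max_{i,j}|\Phi(z_i)-\Phi(z_j)|\ge N^{-n_0}.$$

*Proof.* We first show that $\Phi$ is not constant. This is clear if $\beta=0$. Otherwise, suppose that $\Phi$ is constant and set $Q(z)=(\partial_zf_\pm(\ell',z))^2$. Then
$$\beta^2Q(z+s)=\alpha^2(\partial_zf_\pm(\ell,z))^2$$
is even in $z$. Since $Q$ is even as well,
$$Q(z+s)=Q(-z+s)=Q(z-s).$$
So $Q$ is periodic and has an infinite level set. This set is semi-algebraic, hence contains an interval, and $Q$ is constant by analyticity. Then $f_\pm(\ell',\cdot)$ is affine, which is false.

Every level set of $\Phi$ is therefore a semi-algebraic subset of $\mathbb R$ without interior, that is, a finite set. By Proposition A.2(ii), these sets have at most $K$ elements, with the same $K$ for the whole family.

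For real $N\ge K+1$, let $\gamma_0(N)$ be the minimum of $\max_{i,j}|\Phi(z_i)-\Phi(z_j)|$ over all parameters and points allowed in the statement. We are minimising a positive continuous function on a compact set, so $\gamma_0(N)>0$. By Proposition A.2(i) and (iii), $1/\gamma_0$ is semi-algebraic and grows at most polynomially. ∎

Enlarge $N_0$ so that $N_0>2\max(1,\theta_0)$. For $N\ge N_0$, put $\gamma=N^{-n_0-1}$. A *triad* is a triple of frequencies with $\eta+\xi+\zeta=0$. It is *low* if all three have length at most $N$. A low triad is *resonant* if either $\eta_3\xi_3\zeta_3=0$, or
$$|\lambda+\lambda'+\lambda''|<\gamma$$
for some eigenvalues $i\lambda,i\lambda',i\lambda''$ of $\mathcal A(\eta),\mathcal A(\xi),\mathcal A(\zeta)$. The set $\mathsf R$ of resonant triads is invariant under permutations.

**Lemma 3.2.** *Let $F_1,F_2,F_3\ge0$, with $F_1$ supported in $\{|\eta|\le k\}$, $k\ge1$. Then*
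$$\iint_{\mathsf R}F_1(\eta)F_2(\xi)F_3(\zeta)\,d\eta\,d\xi\le Ck\,\|F_1\|\,\|F_2\|\,\|F_3\| .$$

Without the restriction to $\mathsf R$, the factor would be $k^{3/2}$.

*Proof.* Fix $\xi$ with $\xi_3\ne0$. We claim that the set of $|\eta|\le k$ forming a resonant triad with $\xi$ has measure at most $Ck^2$.

This bound holds for the set where $\eta_3\in\{0,-\xi_3\}$, or $|\eta_h|\le1$, or $|\eta_h+\xi_h|\le1$. Outside it, fix $\eta_h$ and one of the $64$ choices of eigenvalues. The spectra at $\zeta$ and $-\zeta=\eta+\xi$ coincide. So, by (3.3),
$$\lambda+\lambda''=\Theta\,\Phi(\eta_3),$$
where $\Phi$ has the form (3.4) with $s=\xi_3$, and $\Theta\ge\min(1,1/\theta_0)$ does not depend on $\eta_3$. If $K+1$ integers $\eta_3$ were resonant for this choice, $\Phi$ would vary on them by at most $2\gamma/\Theta<N^{-n_0}$. This contradicts Lemma 3.1. Hence there are at most $64K$ values of $\eta_3$ for each $\eta_h$, and the claim follows.

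By the Cauchy–Schwarz inequality in $\eta$ and then in $\xi$, the triads with $\xi_3\neq0$ contribute at most
$$Ck\int F_2(\xi)\Big(\int F_1(\eta)^2F_3(-\xi-\eta)^2d\eta\Big)^{1/2}d\xi\le Ck\|F_1\|\|F_2\|\|F_3\|.$$
The triads with $\zeta_3\ne0$ are handled by exchanging $\xi$ and $\zeta$. For the remaining ones $\eta_3=0$, and the same computation applies. ∎

### 3.2. Two levels of energy estimates

From now on $N=B^2$. We use the Fourier multipliers
$$\sigma_0=\min(|\xi|/\theta,1),\qquad \sigma_3=|\xi|^2\min(|\xi|,N),$$
and the dissipation functionals
$$\mathcal D_0=\|\nabla u\|^2+\|\sigma_0\nabla b\|^2,\qquad \mathcal D_3=\|\nabla^4u\|^2+\|\sigma_3\nabla b\|^2,\qquad \mathcal D=\mathcal D_0+\mathcal D_3 .$$
Comparing symbols, we get
$$
\begin{gathered}
\|\min(|\xi|,1)\,|\xi|\,\widehat U\|^2\le C\mathcal D_0,\qquad \|\min(|\xi|,N)\,|\xi|^3\widehat U\|^2\le C\mathcal D_3,\\
\|\nabla u\|_{H^3}^2+\|\nabla^2U\|_{H^1}^2\le C\mathcal D .
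\end{gathered}\tag{3.5}
$$

In this subsection and in Section 4, $\delta\le B^{-A_0}$ and $U$ is the local solution of Proposition A.1. We work on an interval $[0,T]$ on which
$$\|U(t)\|_{H^3}^2+\int_0^t\mathcal D\le B^2 .\tag{3.6}$$
The constants $C_0$ and $A_0$ are taken large, and $C,c$ do not depend on them. Since $B\ge e^{C_0}$, the quantity $\|\rho-1\|_{H^3}\le\varepsilon B$ is as small as we wish.

**Lemma 3.3.** *One has $\|V\|_{H^2}+\|\nabla R\|_{H^1}+\|\nabla\mathcal R\|\le CB\,\mathcal D^{1/2}$.*

*Proof.* Since $H^2$ is an algebra, $\|V\|_{H^2}\le C\|a\|_{H^3}\|\nabla u\|_{H^3}$. The other terms of $\nabla R$ and $\nabla^2R$ are bounded pointwise by a multiple of
$$|w||\nabla^2w|+|\nabla w|^2+|w||\nabla^3w|+|\nabla w||\nabla^2w|,\qquad w=(a,u).$$
We conclude by (3.5), the bound $\|w\|_{W^{1,\infty}}\le CB$, and the inequality
$$\|\nabla w\|_{L^4}^2\le C\|w\|_{L^\infty}\|\nabla^2w\|,\tag{3.7}$$
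which follows from an integration by parts. ∎

Let $H''=g$ with $H(1)=H'(1)=0$, and set
$$E_0=\int\Big(\frac{H(\rho)}{\varepsilon^2}+\frac\kappa2|\nabla a|^2+\frac\rho2|u|^2\Big),\qquad E_3=\frac12\int\big(g(\rho)|\nabla^3a|^2+\kappa|\nabla^4a|^2+\rho|\nabla^3u|^2\big).$$
These are equivalent to $\|U\|^2$ and $\|\nabla^3U\|^2$ respectively. We also write $W=(a,\sqrt\kappa\nabla a,u)$. Then $\widehat W(\xi)$ depends linearly on $\widehat U(\xi)$, and $|\widehat W|=|\widehat U|$.

**Proposition 3.4.** *The energy $E_0$ is non-increasing, so that $\|U\|\le CM$. There are functionals $\mathcal E_0,\mathcal E_3$ with $|\mathcal E_j-E_j|\le C\delta B^4\|U\|_{H^3}^2$ such that*
$$\mathcal E_0'+c\mathcal D_0\le C\delta^2B^2\mathcal D,\tag{3.8}$$
$$\mathcal E_3'+c\mathcal D_3\le\mathcal T(U)+C\mathcal D_0+C\delta B^6\mathcal D.\tag{3.9}$$
*Here $\mathcal T(U)$ is a linear combination, with structural coefficients, of integrals of products of components of the following types:*
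$$\int\nabla W\,\nabla^3W\,\nabla^3W,\qquad\int\nabla^2W\,\nabla^2W\,\nabla^3W,\qquad\int W\,\nabla^4u\,\nabla^3W.\tag{3.10}$$

*Proof.* *Step 1: the physical energy.* The usual energy identity gives
$$E_0'=-\int\mathbb S:\nabla u\le-(\min(\mu,\nu)-C\varepsilon B)\|\nabla u\|^2\le-c\|\nabla u\|^2 .$$

*Step 2: third derivatives.* Write $a_\alpha=\partial^\alpha a$ and $u_\alpha=\partial^\alpha u$. Let $h(a)$ be a primitive of $g(1+\varepsilon a)$. For $|\alpha|=3$,
$$
\begin{aligned}
&(\partial_t+u\cdot\nabla)a_\alpha+\varepsilon^{-1}\operatorname{div}(\rho u_\alpha)=F_\alpha,\\
&(\partial_t+u\cdot\nabla)u_\alpha+\delta^{-1}e_3\times u_\alpha+\varepsilon^{-1}\nabla(ga_\alpha-\kappa\Delta a_\alpha)=\mathcal Lu_\alpha+\varepsilon\partial^\alpha V+G_\alpha,
\end{aligned}
$$
where
$$F_\alpha=-a_\alpha\operatorname{div}u-\operatorname{div}\sum_{0<\beta<\alpha}\binom\alpha\beta a_\beta u_{\alpha-\beta},\qquad G_\alpha=-[\partial^\alpha,u\cdot\nabla]u-\frac1\varepsilon\nabla\big(\partial^\alpha h(a)-ga_\alpha\big).$$
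Multiply the first equation by $ga_\alpha-\kappa\Delta a_\alpha$ and the second by $\rho u_\alpha$. All singular terms cancel. We use $\partial_tg+\operatorname{div}(gu)=(g-\rho g')\operatorname{div}u$ and sum over all ordered triples of derivatives:
$$
\begin{aligned}
E_3'=\sum_\alpha\int\Big(&\rho u_\alpha\cdot(\mathcal Lu_\alpha+\varepsilon\partial^\alpha V)+\tfrac12\big((g-\rho g')a_\alpha^2+\kappa|\nabla a_\alpha|^2\big)\operatorname{div}u\\
&-\kappa\nabla u:\nabla a_\alpha\otimes\nabla a_\alpha+gF_\alpha a_\alpha+\kappa\nabla F_\alpha\cdot\nabla a_\alpha+\rho G_\alpha\cdot u_\alpha\Big).
\end{aligned}
$$
After one integration by parts, Lemma 3.3 bounds the viscous term by $-c\|\nabla^4u\|^2+C\varepsilon B\mathcal D$.

The quantity $\varepsilon^{-1}(\partial^\alpha h(a)-ga_\alpha)$ is a sum of terms $g'\nabla a\nabla^2a$ and $\varepsilon g''(\nabla a)^3$. In the non-viscous terms, we replace $\rho,g,g'$ by their values at $\rho=1$ and drop the terms carrying a positive power of $\varepsilon$. By (3.5) and (3.7), the error is at most $C\varepsilon B^2\mathcal D$. What remains is a cubic form $\mathcal T(U)$ of type (3.10). The third type arises only from the part $\sqrt\kappa\nabla a\,\nabla^4u$ of $\sqrt\kappa\nabla F_\alpha$. Thus
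$$E_3'+c\|\nabla^4u\|^2\le\mathcal T(U)+C\varepsilon B^2\mathcal D .$$

*Step 3: damping of the density.* For $\sigma=\sigma_j$, let $I_j=\varepsilon\langle\sigma u,\sigma\nabla a\rangle$. By (3.1),
$$
\begin{aligned}
I_j'+\|\sigma\nabla b\|^2={}&\|\sigma\operatorname{div}u\|^2-\theta\langle\sigma e_3\times u,\sigma\nabla a\rangle\\
&+\varepsilon\langle\sigma(\mathcal Lu+R_u),\sigma\nabla a\rangle-\varepsilon\langle\sigma\operatorname{div}u,\sigma R_a\rangle .
\end{aligned}
$$
Since $|\hat a|\le|\hat b|$, this gives
$$I_j'+\tfrac12\|\sigma\nabla b\|^2\le C\big(\|\sigma\nabla u\|^2+\theta^2\|\sigma u\|^2\big)+C\varepsilon^2\big(\|\sigma\nabla^2u\|^2+\|\sigma R\|^2\big).$$
For $j=0$ we have $\theta\sigma_0\le|\xi|$ and $\varepsilon\sigma_0\le\delta|\xi|$. By Lemma 3.3, the right-hand side is then at most $C\|\nabla u\|^2+C\delta^2B^2\mathcal D$. For $j=3$ it is at most
$$C(\|\nabla u\|^2+\|\nabla^4u\|^2)+C\varepsilon^2N^2B^2\mathcal D.$$
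Finally $|I_j|\le C\varepsilon N^2\|U\|_{H^3}^2$. It suffices to take $\mathcal E_j=E_j+c_1I_j$, with $c_1>0$ small and structural. ∎

## 4. Global existence

### 4.1. Analysis of the cubic term

In Fourier variables,
$$\mathcal T(U)=\operatorname{Re}\iint\mathsf t(\eta,\xi,\zeta)\big[\widehat U(\eta)\otimes\widehat U(\xi)\otimes\widehat U(\zeta)\big]\,d\eta\,d\xi,$$
where $\mathsf t$ is a linear form of norm at most $C\max(|\eta|,|\xi|,|\zeta|)^7$. We write
$$\mathcal T=\mathcal T_{\rm high}+\mathcal T_{\rm res}+\mathcal T_{\rm nr},$$
according to whether the triad is not low, is resonant, or is low and not resonant.

**Lemma 4.1.** *The following estimates hold on $[0,T]$.*

*(i) $|\mathcal T_{\rm high}|\le CBN^{-1}\mathcal D_3$.*

*(ii) $|\mathcal T_{\rm res}|\le CM\big(\mathcal D_0+\mathcal D_0^{1/6}\mathcal D_3^{5/6}\big)+CM^{1/2}\mathcal D_0^{1/4}\|\nabla^3U\|^{1/2}\mathcal D_3^{3/4}$.*

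*(iii) There is a cubic form $\mathcal N(U)$ such that*
$$|\mathcal N|\le C\gamma^{-1}N^9\|U\|^3,\qquad |\delta\mathcal N'+\mathcal T_{\rm nr}|\le C\delta\gamma^{-1}N^9B^2\mathcal D .$$

*Proof.* In (i) and (ii) we label each triad so that $\eta$ is its shortest vector. Then $|\xi|/2\le|\zeta|\le2|\xi|$.

(i) Here $|\xi|,|\zeta|>N/2$. We have
$$\|(1+|\eta|)\widehat U\|_{L^1}\le CB,\qquad \|\mathbf 1_{|\xi|>N/2}|\xi|^3\widehat U\|\le CN^{-1}\mathcal D_3^{1/2}.$$
Consider a term of (3.10). If the factor at frequency $\eta$ carries a derivative, the symbol is at most $C|\eta||\xi|^3|\zeta|^3$. Young's convolution inequality then gives the bound $CBN^{-2}\mathcal D_3$. Otherwise the other two factors are $\nabla^4u$ and $\nabla^3W$, and we get $CB\|\nabla^4u\|N^{-1}\mathcal D_3^{1/2}$.

(ii) Let $U^\flat$ be the part of $U$ with frequencies of length at most $N$. Let $U_1$ be the part with $|\eta|\le1$, and $U_k$ the part with $k/2<|\eta|\le k$, for $k=2,4,8,\dots$

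We always have $|\mathsf t|\le C|\xi|^{7/2}|\zeta|^{7/2}$. When $\eta$ lies in the block $k\ge2$, this is at most $Ck^{-1/2}|\xi|^{15/4}|\zeta|^{15/4}$. Lemma 3.2 yields
$$|\mathcal T_{\rm res}|\le C\|U_1\|\,\|U^\flat\|_{\dot H^{7/2}}^2+C\sum_{k\ge2}k^{1/2}\|U_k\|\,\|U^\flat\|_{\dot H^{15/4}}^2 .$$
For $k\ge2$, (3.5) gives $\|U_k\|\le C\min(M,k^{-1}\mathcal D_0^{1/2})$. Hence the dyadic sum $\sum_{k\ge2} k^{1/2}\|U_k\|$ is at most $CM^{1/2}\mathcal D_0^{1/4}$.

Moreover $\|U^\flat\|_{\dot H^4}^2\le C\mathcal D_3$. By interpolation, treating the frequencies $|\xi|\le1$ separately in the first bound,
$$\|U^\flat\|_{\dot H^{7/2}}^2\le C\big(\mathcal D_0+\mathcal D_0^{1/6}\mathcal D_3^{5/6}\big),\qquad \|U^\flat\|_{\dot H^{15/4}}^2\le C\|\nabla^3U\|^{1/2}\mathcal D_3^{3/4}.$$

(iii) On a low non-resonant triad, the skew-Hermitian matrix
$$\mathbb A=\mathcal A(\eta)\otimes\mathrm{Id}\otimes\mathrm{Id}+\mathrm{Id}\otimes\mathcal A(\xi)\otimes\mathrm{Id}+\mathrm{Id}\otimes\mathrm{Id}\otimes\mathcal A(\zeta)$$
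has an inverse of norm at most $\gamma^{-1}$. Define $\mathcal N$ by the same integral as $\mathcal T_{\rm nr}$, with $\mathsf t$ replaced by $\mathsf t\circ\mathbb A^{-1}$. The associated trilinear form has norm at most $C\gamma^{-1}N^{7+3/2}$ on $L^2$. It only involves non-zero vertical frequencies.

By (3.2), $\delta\mathcal N'+\mathcal T_{\rm nr}$ is $\delta$ times the sum of three terms, each obtained from $\mathcal N$ by replacing one factor $U$ with $\mathcal R$. Therefore
$$|\delta\mathcal N'+\mathcal T_{\rm nr}|\le C\delta\gamma^{-1}N^9\|\widetilde{\mathcal R}\|\,\|\widetilde U\|^2 .$$
Finally, $\|\widetilde{\mathcal R}\|\le\|\nabla\mathcal R\|\le CB\mathcal D^{1/2}$ and $\|\widetilde U\|^2\le B\|\nabla^2U\|\le CB\mathcal D^{1/2}$. ∎

### 4.2. Proof of Theorem 2.1

Recall that $N=B^2$ and $\gamma^{-1}=B^{2n_0+2}$. If $A_0$ is large in terms of $n_0$, then
$$BN^{-1}+\delta B^6+\delta\gamma^{-1}N^9B^2\le3/B .$$
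For large $C_0$, the corresponding multiples of $\mathcal D_3$ can thus be absorbed in (3.9). Lemma 4.1 and Young's inequality give
$$(\mathcal E_3+\delta\mathcal N)'+c\mathcal D_3\le C\big(M^6+M^2\|\nabla^3U\|^2\big)\mathcal D_0 .\tag{4.1}$$

For large $A_0$, the quantities $|\mathcal E_j-E_j|$, $\delta|\mathcal N|$ and $\delta^2B^4$ are at most one. Integrating (3.8) and using (3.6), we get
$$\int_0^T\mathcal D_0\le CM^2 .$$
This bound does not involve $B$. Integrating (4.1), we then find
$$\|\nabla^3U(t)\|^2+\int_0^t\mathcal D_3\le C\big(\|U_0\|_{H^3}^2+M^8\big)+CM^2\int_0^t\mathcal D_0\|\nabla^3U\|^2 .$$
By Gronwall's lemma,
$$\|U(t)\|_{H^3}^2+\int_0^t\mathcal D\le C(1+\|U_0\|_{H^3})^2e^{CM^4}\le\frac{B^2}2,$$
provided $C_0$ is large.

Inequality (3.6) is strict at $t=0$, and its left-hand side is continuous. So it holds on the whole interval of existence, and $|\rho-1|\le C\varepsilon B$ there. By Proposition A.1 the solution is global, and (3.5) gives the stated estimate. ∎

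We record a consequence for Section 6.

**Corollary 4.2.** *There is a functional $\mathcal E$ such that*
$$c\|U\|_{H^3}^2\le\mathcal E\le CB^7\|U\|_{H^3}^2,\qquad \mathcal E'+c\mathcal D\le0\quad\text{on }\mathbb R_+ .$$

*Proof.* Take $\mathcal E=B^7\mathcal E_0+\mathcal E_3+\delta\mathcal N$. Since $M\le B$, the right-hand side of (4.1) is at most $CB^6\mathcal D_0$, and it is absorbed by $B^7$ times (3.8). All the remaining errors carry a factor $\delta$ times a fixed power of $B$. ∎

## 5. The quasi-geostrophic limit

In this section, a statement such as $f\in L^2(H^1)$ means that the corresponding norm, over all $t\ge0$, is at most $CB^C$. We write $L^p_{t,x}$ for $L^p(L^p)$.

### 5.1. Space-time bounds

Let $\mathcal X$ be the class of $F\in L^\infty(H^2)$ with $\nabla^2F\in L^2_{t,x}$. When $\Omega_h$ is a torus, we also require $F\in L^2_{t,x}$. This class is stable under bounded Fourier multipliers.

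**Lemma 5.1.** *If $F\in\mathcal X$, then $F\in L^6_{t,x}\cap L^\infty_{t,x}$ and $\nabla F\in L^3_{t,x}\cap L^4_{t,x}$. Moreover,*
$$U,\nabla U\in\mathcal X,\qquad \widetilde U\in L^2(H^3),\qquad \mathcal R\in L^2(H^1)\cap L^\infty(H^1),\qquad V\in L^{3/2}_{t,x}\cap L^2_{t,x}.$$

*Proof.* For functions in $L^2(H^2)\cap L^\infty(H^2)$, the first claim follows from Sobolev embeddings. This covers the torus, as well as $\widetilde F$ in the layer. For $\bar F$ on $\mathbb R^2$ we use the Gagliardo–Nirenberg inequalities
$$\|f\|_{L^6}^6\le C\|f\|^4\|\nabla^2f\|^2,\quad \|\nabla f\|_{L^3}^3\le C\|f\|\|\nabla^2f\|^2,\quad \|\nabla f\|_{L^4}^4\le C\|\nabla f\|^2\|\nabla^2f\|^2 .\tag{5.1}$$

On a torus, $a$ and $\rho u$ keep mean zero, so Poincaré's inequality gives $\|U\|^2\le C\mathcal D$. The claims on $U$ now follow from Theorem 2.1.

Next,
$$|V|\le C(|a|+|\nabla a|)(|\nabla u|+|\nabla^2u|),\qquad |R|\le C|(a,u)||\nabla(a,u)|+\varepsilon|V| .$$
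Hölder's inequality gives the claim on $V$, as well as $R\in L^2_{t,x}$. With Lemma 3.3 we obtain $R\in L^2(H^2)$, hence $\mathcal R\in L^2(H^1)$. The bound in $L^\infty(H^1)$ follows directly from $U\in L^\infty(H^3)$. ∎

### 5.2. The potential vorticity

Let $\omega=\operatorname{curl}u$, $q=\omega_3-\theta a$ and $v=\bar u_h$. Thus $\bar q=-\Lambda\psi$.

In the velocity equation, write $u\cdot\nabla u=\omega\times u+\nabla|u|^2/2$, and note that $(\omega\times u)_h=(\omega_3u_h-u_3\omega_h)^\perp$. Take the vertical mean and apply $\operatorname{rot}$. Then subtract $\theta$ times the averaged mass equation. The singular terms cancel, and $\operatorname{div}(\bar u_3\bar\omega_h)=0$ because $\bar\omega_h=-\nabla^\perp\bar u_3$. We obtain
$$\partial_t\bar q+\operatorname{div}(\bar qv+\mathcal F)=\mu\Delta\operatorname{rot}v+\varepsilon\operatorname{rot}\bar V_h,\qquad \mathcal F=\overline{\tilde q\,\tilde u_h-\tilde u_3\,\tilde\omega_h}.\tag{5.2}$$

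The waves enter through $\mathcal F$ and through $w=v-\nabla^\perp\psi$. Both are of order one, but they are fast time derivatives up to a small error.

**Proposition 5.2.** *One has*
$$\partial_t(\Lambda\psi+\delta\operatorname{div}Y)+\nabla^\perp\psi\cdot\nabla\Lambda\psi+\mu\Delta^2\psi=\delta\operatorname{div}f,\tag{5.3}$$
*where $Y\in L^\infty(L^2)$, $\nabla Y\in L^2_{t,x}$, and*
$$f\in L^1(L^2)+L^{4/3}_{t,x}+\operatorname{div}L^2_{t,x}+\theta L^{3/2}_{t,x}.\tag{5.4}$$

*Proof.* *Step 1: planar waves.* Let $\mathcal A^+(\xi)$ be zero on the kernel of $\mathcal A(\xi)$, and the inverse of $\mathcal A(\xi)$ on the orthogonal complement. For $\xi_3=0$, the kernel is spanned by the geostrophic mode and the vertical velocity. The other two eigenvalues have modulus at least one, so $|\mathcal A^+(\xi)|\le1$.

Let $X$ and $R_0$ be the horizontal velocity components of $\mathcal A^+\bar U$ and $\mathcal A^+\bar{\mathcal R}$. Applying $\mathcal A^+$ to the mean of (3.2), we get
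$$w=-\delta\partial_tX+\delta R_0,\qquad X,\nabla X\in\mathcal X,\qquad R_0\in L^2(H^1).\tag{5.5}$$

*Step 2: three-dimensional waves.* Let $\phi$ be the function of zero vertical mean such that $\partial_3\phi=\tilde q$. Since $\operatorname{curl}(e_3\times u)=e_3\operatorname{div}u-\partial_3u$, equations (3.1) and Lemma 5.1 give
$$\partial_t\phi=\delta^{-1}\tilde u_3+R_1,\qquad \partial_t\tilde\omega_h=\delta^{-1}\partial_3u_h+R_2,\qquad R_1,R_2\in L^2_{t,x}.$$
Set $Z=\overline{\phi\,\tilde\omega_h}$. An integration by parts in $x_3$ shows that $\overline{\phi\,\partial_3u_h}=-\overline{\tilde q\,\tilde u_h}$. Hence
$$\mathcal F=-\delta\partial_tZ+\delta R_3,\qquad R_3=\overline{R_1\tilde\omega_h+\phi R_2}.\tag{5.6}$$
Both $\phi$ and $\tilde\omega$ belong to $L^2(H^2)\cap L^\infty(H^2)$. Therefore $Z$ belongs to the same space, and $R_3\in L^1(L^2)$.

*Step 3: the remainders.* Insert (5.5) and (5.6) in (5.2), and use $\operatorname{rot}w=-\operatorname{div}w^\perp$. This gives (5.3), with
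$$Y=\bar qX+Z+\mu\Delta X^\perp,\qquad f=X\partial_t\bar q+\bar qR_0+R_3+\mu\Delta R_0^\perp+\theta\bar V_h^\perp .$$
By Lemma 5.1, the gradient of a product of two elements of $\mathcal X$ is in $L^2_{t,x}$. The bounds on $Y$ follow.

The last three terms of $f$ satisfy (5.4). Since $\bar\omega_3\in L^2(L^\infty)$ and $\bar a\in L^6_{t,x}$, we also have
$$\bar qR_0=\bar\omega_3R_0-\theta\bar aR_0\in L^1(L^2)+\theta L^{3/2}_{t,x}.$$
Finally, (5.2) reads $\partial_t\bar q=\operatorname{div}R_4+\theta\operatorname{div}(\bar av)$, where
$$R_4=-\bar\omega_3v-\mathcal F+\mu\nabla\bar\omega_3-\varepsilon\bar V_h^\perp .$$
Both $R_4$ and $\operatorname{div}(\bar av)$ are in $L^2_{t,x}$. Thus
$$X\partial_t\bar q=\operatorname{div}(X\otimes R_4)-R_4\cdot\nabla X+\theta X\operatorname{div}(\bar av)$$
belongs to $\operatorname{div}L^2_{t,x}+L^{4/3}_{t,x}+\theta L^{3/2}_{t,x}$. ∎

### 5.3. Stability estimates and proof of Theorem 2.3

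The symbol of $\Lambda$ is comparable to $\theta^2+|\xi|^2$, and that of $\Lambda-\theta^2$ is at most $C|\xi|^2$ in modulus. By (5.1), on any time interval $I$,
$$\|\nabla\varphi\|_{L^\infty(L^2)}+\|\nabla\varphi\|_{L^4_{t,x}}+\|\nabla^2\varphi\|_{L^2_{t,x}}+\theta\|\nabla\varphi\|_{L^3_{t,x}}\le C|||\varphi|||_I .\tag{5.7}$$
On a torus, one applies the last two inequalities of (5.1) to $\varphi$ minus its mean.

The transport term of (1.2) equals $\mathcal Q(\Psi,\Psi)$, where
$$\mathcal Q(\varphi_1,\varphi_2)=\operatorname{div}\big(\nabla^\perp\varphi_1\,(\Lambda-\theta^2)\varphi_2\big).$$
We have $\langle\mathcal Q(\varphi,\varphi_2),\varphi\rangle=0$ and, with all norms taken on $I$,
$$\int_I|\langle\mathcal Q(\varphi_1,\varphi_2),\varphi\rangle|\le C\|\nabla\varphi_1\|_{L^4_{t,x}}\|\Delta\varphi_2\|_{L^2_{t,x}}\|\nabla\varphi\|_{L^4_{t,x}} .\tag{5.8}$$
As for the planar Navier–Stokes equations, these two facts and the Galerkin method give a unique global solution $\Psi$ of (1.2), with $|||\Psi|||_{\mathbb R_+}\le CM$. For $\theta=\kappa=1$ on $\mathbb R^2$, this is [9, Theorem 2.3].

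Set $\psi_1=\Lambda^{-1}\operatorname{div}Y$, so that $|||\psi_1|||_{\mathbb R_+}\le CB^C$. Since $\theta|\xi|/\Lambda(\xi)\le C\sigma_0(\xi)$, we have $\|\Delta\psi\|^2\le C\mathcal D_0$, and so $|||\psi|||_{\mathbb R_+}\le CM$. By (5.3), the function $\varphi=\psi+\delta\psi_1-\Psi$ solves
$$\partial_t\Lambda\varphi+\mu\Delta^2\varphi+\mathcal Q(\varphi,\psi+\delta\psi_1)+\mathcal Q(\Psi,\varphi)=\delta S,$$
$$S=\operatorname{div}f+\mu\Delta^2\psi_1+\mathcal Q(\psi_1,\psi)+\mathcal Q(\psi+\delta\psi_1,\psi_1).$$

The four spaces in (5.4) are in duality with the four norms in (5.7). We may therefore test the equation on $\varphi$, after a mollification in space. On an interval $I$ starting at $t_0$, (5.8) gives
$$|||\varphi|||_I^2\le C\|\mathcal G\varphi(t_0)\|^2+C\|\nabla\Psi\|_{L^4(I\times\Omega_h)}|||\varphi|||_I^2+CB^C\delta\,|||\varphi|||_I .$$
Split $\mathbb R_+$ into at most $CM^4$ intervals on which the middle term can be absorbed. On each of them,
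$$|||\varphi|||_I\le C\|\mathcal G\varphi(t_0)\|+CB^C\delta.$$
Since $\varphi(0)=\delta\psi_1(0)$, iteration yields $|||\varphi|||_{\mathbb R_+}\le Ce^{CM^4}B^C\delta$. As $e^{M^4}\le B$, this proves (2.2).

For slip data $\bar u_3=0$. Since $\mathcal A(\xi)$ is invertible for $\xi_3\ne0$, it follows that
$$U-\mathcal G\psi=\mathcal A^+\mathcal AU=\delta\mathcal A^+(\mathcal R-\partial_tU).$$
By (3.3), $f_+/\theta\ge1$, and $1/|f_-|\le|\xi|+\theta_0$ when $|\xi_3|\ge1$. So $\mathcal A^+$ is bounded from $H^1$ to $L^2$. Averaging over $[t,t+\tau]$, and using Lemma 5.1 and (2.2), we obtain (2.3). ∎

**Remark 5.3.** The order of (2.2) cannot be improved. Fix $\theta$, $\kappa$, and a datum on the layer, independent of $x_3$, with $\operatorname{rot}u_{0,h}=\theta a_0\not\equiv0$. Then $\Psi=0$ and $\mathcal F=0$. By (3.2), $U(\delta s)\to e^{-s\mathcal A}U_0$ in $H^1$, locally uniformly in $s$. In particular $\bar q(\delta s)\to0$ in $L^2$. Let $v_{\rm lin}(s)$ be the horizontal velocity of the limit. Equation (5.2) gives, in the sense of distributions,
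$$\delta^{-1}\bar q(\delta s)\longrightarrow\mu\int_0^s\Delta\operatorname{rot}v_{\rm lin}(s')\,ds' .$$
The right-hand side is non-zero for small $s>0$. Hence $\liminf_{\delta\to0}\delta^{-1}|||\psi-\Psi|||_{\mathbb R_+}>0$.

**Remark 5.4.** Let $\theta=\kappa=1$, and let $r$ solve (1.3) with $r_0\in H^3(\mathbb R^2)$. Take for $U_0$ the truncation of $\mathcal G(\mathrm{Id}-\Delta)r_0$ to the frequencies $|\xi|\le\delta^{-c}$. Then $M$ is bounded and $B=O(\delta^{-3c})$. For small $c$ and $\delta$, both theorems apply and $B^C\delta\to0$. The stability estimate above, with $S=0$, controls the effect of the truncation. Therefore $|||\psi-(\mathrm{Id}-\Delta)r|||_{\mathbb R_+}\to0$.

## 6. Long-time dynamics

We now fix the parameters and let $t\to\infty$ in the layer. In this section, constants may depend on the parameters and on the solution, but not on time. Let
$$\Gamma_t(x_h)=\frac1{(2\pi)^2}\int_{\mathbb R^2}e^{ix_h\cdot\xi}\,e^{-\mu\theta^{-2}t|\xi|^4}\,d\xi .$$
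The norms $\|\Gamma_t\|$ and $\|\nabla\Gamma_t\|$ are constant multiples of $t^{-1/4}$ and $t^{-1/2}$.

**Theorem 6.1.** *Let $\Omega_h=\mathbb R^2$, and let $U$ be given by Theorem 2.1. Assume that $a_0,u_0\in L^1(\Omega)$, and set $\mathfrak m=\int_{\mathbb R^2}\bar a_0$. Then*
$$\lim_{t\to\infty}t^{1/4}\big(\|a(t)-\mathfrak m\Gamma_t\|+\|u(t)\|\big)=0 .$$

An excess of mass therefore spreads over a distance of order $t^{1/4}$ only, and the decay rate is exact when $\mathfrak m\ne0$.

### 6.1. The slow mode

Let $j=\overline{\rho u}$. The vertical mean of (1.1) is
$$\partial_t(\bar b,j)+\delta^{-1}\mathcal A(\bar b,j)=(0,\ \mathcal Lj+\operatorname{div}\Sigma-\nabla\Pi).\tag{6.1}$$
Here $\Pi$ is the mean of $\varepsilon^{-2}(P(\rho)-P(1)-\varepsilon a)$, and $\Sigma$ is the mean of
$$-\rho u\otimes u+\kappa\big(a\Delta a+\tfrac12|\nabla a|^2\big)\mathrm{Id}-\kappa\nabla a\otimes\nabla a+\mathbb S(\rho,\nabla u)-\mathbb S(1,\nabla(\rho u)).$$
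Set $G=(\Sigma,\partial_t\Pi,\nabla^2\Pi)$. Using the mass equation to express $\partial_t\Pi$, we find
$$|G|\le C\,\overline{|u|^2+|\nabla a|^2+|a|(|\nabla u|+|\nabla^2a|)} .\tag{6.2}$$
Ladyzhenskaya's inequality for $\bar u$ and Sobolev's inequality for $\tilde u$ give $\|u\|_{L^4}^2\le C\|u\|_{H^1}\|\nabla u\|$. Together with (3.7), this implies
$$\|G\|^2\le C\mathcal E\mathcal D,\qquad \|\nabla(\rho u)\|^2\le C\min(1,\mathcal D),\tag{6.3}$$
where $\mathcal E$ is the functional of Corollary 4.2.

Let $d=\operatorname{div}j$, $\varpi=\operatorname{rot}j_h$ and $k=|\xi|^2$. The linear part of (6.1) gives $\partial_t(\widehat{\bar a},\hat d,\hat\varpi)^T=\mathsf M(k)(\widehat{\bar a},\hat d,\hat\varpi)^T$, where
$$\mathsf M(k)=\begin{pmatrix}0&-1/\varepsilon&0\\ k(1+\kappa k)/\varepsilon&-\nu k&1/\delta\\ 0&-1/\delta&-\mu k\end{pmatrix}.$$
The characteristic equation is
$$\lambda\big((\lambda+\nu k)(\lambda+\mu k)+\delta^{-2}\big)+\varepsilon^{-2}k(1+\kappa k)(\lambda+\mu k)=0 .$$
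At $k=0$, zero is a simple eigenvalue, with left eigenvector $(1,0,-1/\theta)$. For small $k$, it continues analytically to an eigenvalue
$$\lambda_0(k)=-\mu\theta^{-2}k^2+O(k^3),$$
with a left eigenvector $(1,l_1,l_2)$. The first column of $\mathsf M$ gives $l_1k(1+\kappa k)=\varepsilon\lambda_0$, so that $l_1=O(k)$.

Let $\chi$ be the sharp cut-off to a small disc of frequencies on which these facts hold and $\lambda_0\le-ck^2$. Define $z$ by
$$\hat z=\chi\,(\widehat{\bar a}+l_1\hat d+l_2\hat\varpi).$$
The pressure $\Pi$ only forces the equation for $d$, and $l_1=O(k)$. Consequently,
$$|\partial_t\hat z-\lambda_0\hat z|\le C\chi|\xi|^2|\widehat G|,\qquad |\widehat{\bar b}-\hat z|\le C\big(|\xi|^2|\widehat{\bar b}|+|\xi||\hat j|\big).\tag{6.4}$$

### 6.2. A first decay estimate

We propagate a negative Sobolev norm and interpolate, following the method of Guo and Wang [18]. The pressure $\Pi$ is not controlled by the dissipation, and we remove it by means of the rotation.

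**Lemma 6.2.** *One has*
$$\mathcal E(t)+\int_t^\infty\mathcal D\le C(1+t)^{-3/8},\qquad \|u\|^2\le C(\mathcal D+\mathcal D^{3/7}).$$

*Proof.* Write $\|f\|_*=\|\chi f\|_{\dot H^{-3/4}(\mathbb R^2)}$, and let $y=\|(\bar b,j)\|_*$. The $L^1$ assumption gives $y(0)<\infty$. By (6.1), $y$ is locally bounded in time.

The embedding $\dot H^{1/8}(\mathbb R^2)\subset L^{16/7}$, interpolation and (6.3) give
$$\|u\|_{L^{16/7}}^2\le C\|\rho u-\chi j\|_{H^1}^2+C\|j\|_*\|\nabla j\|\le C(1+y)\mathcal D^{1/2}.$$
Also $\|\nabla a\|_{L^{16/7}}^2\le\|\nabla a\|^2+\|\nabla a\|_{L^4}^2\le C\mathcal D^{1/2}$, and $\|a\|_{L^{8/3}}\le C$. By (6.2) and the embedding $L^{8/7}\subset\dot H^{-3/4}$,
$$\|G\|_*\le C(1+y)\mathcal D^{1/2}.$$

The energy estimate for (6.1) in the norm $\|\cdot\|_*$ is
$$\tfrac12(y^2)'+c\|\nabla j\|_*^2\le C\|\Sigma\|_*\|\nabla j\|_*+\langle\Pi,d\rangle_* .$$
The equation for $\varpi$ reads $d=\delta(-\partial_t\varpi+\mu\Delta\varpi+\operatorname{rot}(\operatorname{div}\Sigma)_h)$. Hence
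$$\langle\Pi,d\rangle_*=-\delta\frac{\mathrm d}{\mathrm dt}\langle\Pi,\varpi\rangle_*+\delta\langle\partial_t\Pi+\mu\Delta\Pi,\varpi\rangle_*+O\big(\|\nabla^2\Pi\|_*\|\Sigma\|_*\big).$$
Absorbing $\|\nabla j\|_*$, we get
$$\big(y^2+2\delta\langle\Pi,\varpi\rangle_*\big)'\le C\|G\|_*^2\le C(1+y^2)\mathcal D .$$
The term $|\langle\Pi,\varpi\rangle_*|\le C\|a\|_{L^{16/7}}^2\|j\|$ is bounded, and $\mathcal D$ is integrable. So $y$ is bounded on $\mathbb R_+$, by Gronwall's lemma.

Interpolation now gives $\|\chi j\|^2\le C\mathcal D^{3/7}$ and $\|\chi\bar b\|^2\le C\mathcal D^{3/11}$. The first bound and (6.3) give the claim on $u$. Moreover,
$$\mathcal E\le C\big(\mathcal D+\|u\|^2+\|\chi\bar b\|^2\big).$$
Since $\mathcal E$ is bounded, it follows that $\mathcal E\le C\mathcal D^{3/11}$. Corollary 4.2 then gives $\mathcal E'+c\mathcal E^{11/3}\le0$ and $\int_t^\infty\mathcal D\le C\mathcal E(t)$. This proves the lemma. ∎

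### 6.3. End of the proof of Theorem 6.1

*Step 1: the profile of $z$.* By Lemma 6.2, $\int_s^\infty\mathcal E\mathcal D\le C(1+s)^{-3/4}$. Duhamel's formula, (6.3) and (6.4) give, for $t\ge2$,
$$\|z(t)-e^{t\lambda_0}z(0)\|\le C\int_0^t\frac{(\mathcal E\mathcal D)^{1/2}(s)}{(1+t-s)^{1/2}}\,ds\le Ct^{-3/8}(\log t)^{1/2}.$$
In the last step we used the Cauchy–Schwarz inequality on $[t/2,t]$ and on dyadic subintervals of $[0,t/2]$.

The function $\hat z(0,\xi)$ is bounded and tends to $\widehat{\bar a_0}(0)$ as $\xi\to0$. Rescaling $\xi$ by $t^{-1/4}$ and using dominated convergence, we find
$$\|z(t)-\mathfrak m\Gamma_t\|=o(t^{-1/4}).\tag{6.5}$$
By (6.4), $|\langle b-z,\Gamma_t\rangle|\le C\mathcal E^{1/2}\|\nabla\Gamma_t\|=o(t^{-1/2})$. Hence
$$\langle b(t),\Gamma_t\rangle=\mathfrak m\|\Gamma_t\|^2+o(t^{-1/2}).\tag{6.6}$$

*Step 2: the norm of $U$.* Fix $0<\beta<1$. By Lemma 6.2, there is $t'\in[\beta t,t]$ with $\mathcal D(t')\le C_\beta t^{-11/8}$. By (6.3), (6.4) and Lemma 6.2, at time $t'$,
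$$\|b-z\|^2+\|u\|^2\le C(\mathcal D+\mathcal D^{3/7})\le C_\beta t^{-33/56}=o(t^{-1/2}).$$
The physical energy $E_0$ is non-increasing. It equals $(\frac12+o(1))\|U\|^2$, because $\|a\|_{L^\infty}\to0$. With (6.5), this yields
$$\|U(t)\|\le(1+o(1))\|U(t')\|\le\beta^{-1/4}|\mathfrak m|\,\|\Gamma_t\|+o(t^{-1/4}).$$
Letting $\beta\to1$, we get $\|U(t)\|^2\le\mathfrak m^2\|\Gamma_t\|^2+o(t^{-1/2})$.

*Step 3: conclusion.* By the last bound and (6.6),
$$\|b-\mathfrak m\Gamma_t\|^2+\|u\|^2=\|U\|^2-2\mathfrak m\langle b,\Gamma_t\rangle+\mathfrak m^2\|\Gamma_t\|^2=o(t^{-1/2}).$$
Finally, $a=m^{-1/2}b$ and $\|(m^{-1/2}-\mathrm{Id})\Gamma_t\|=O(t^{-3/4})$. This completes the proof. ∎

## Appendix A. Classical tools

Fix $0<\rho_*\le1/2$ such that $P'$, $\mu_1$ and $2\mu_1+\mu_2$ are positive for $|\rho-1|\le\rho_*$.

**Proposition A.1** (local theory). *Fix $\varepsilon,\delta,\kappa$ and $\Omega$. Let $U_0\in H^3$ with $\|\rho_0-1\|_{L^\infty}<\rho_*$. Then (1.1) has a unique local solution with $U\in C([0,T^*[\,;H^3)$ and $u\in L^2_{\rm loc}([0,T^*[\,;H^4)$. If $\kappa>0$, then also $a\in L^2_{\rm loc}([0,T^*[\,;H^5)$. The solution continues as long as $\|U\|_{H^3}$ stays bounded and $\|\rho-1\|_{L^\infty}\le\rho_*/2$.*

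We refer to [22] for $\kappa=0$ and to [8, 20] for $\kappa>0$. These works concern the whole space without rotation. The construction and the propagation of regularity rest on $L^2$-based estimates for the linearised system, which are not affected by periodicity or by the Coriolis term. The regularity above justifies the computations of Subsection 3.2. When $\kappa=0$, one uses Friedrichs' commutator lemma for the transport of $\nabla^3a$.

A subset of $\mathbb R^n$ is *semi-algebraic* if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A function is semi-algebraic if its graph is. The following facts can be found in [3, Chapter 2].

**Proposition A.2.**

*(i) Sets and functions defined from semi-algebraic ones by first-order formulas are semi-algebraic. This applies to derivatives and to minima over semi-algebraic families. A semi-algebraic subset of $\mathbb R$ is a finite union of points and intervals.*

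*(ii) If $S\subset\mathbb R^n\times\mathbb R$ is semi-algebraic and all the fibres $\{z:(x,z)\in S\}$ are finite, then their cardinalities are bounded independently of $x$.*

*(iii) If $F$ is semi-algebraic on a half-line $[x_0,\infty[$, there is an integer $n$ such that $|F(x)|\le x^n$ for all large $x$.*
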